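\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\K{\mathcal K}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\p{\partial}
\def\a{\alpha}
\def\la{\lambda}
\def\gL{\Lambda}
\def\lan{\langle}
\def\ran{\rangle}

\title[$q$-difference symmetries and trees]
      {Permutation-equivariant \\ quantum K-theory of the point: \\
      $q$-difference symmetries and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In Part III of his series on permutation-equivariant quantum K-theory,
Givental computed the range of the big J-function of the point. In Part IV,
he showed by adelic analysis that this range is invariant under a group of
$q$-difference operators. We obtain the invariance by a direct computation:
apply the operator, and write the logarithm of the result as a sum over
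connected graphs. Only trees contribute poles, and their sum tells to which
ruling space a given one is carried.
\end{abstract}

\maketitle

\section*{Ruling spaces and $q$-difference operators}

Let $\gL_0$ be a $\la$-algebra over $\CC$, and let $\gL=\gL_0[[\la,Q]]$. The
Adams operations $\Psi^k$ raise $\la$, $Q$, and the indeterminate $q$ to the
$k$-th power. As usual in this theory, $\gL$ is complete with respect to the
powers of an ideal $\gL_{+}$, which contains $\la$ and $Q$, is preserved by
all $\Psi^k$, and has the property that $\Psi^k(\tau)\to 0$ as $k\to\infty$
for $\tau\in\gL_{+}$. The space $\K$ (respectively $\K_{+}$) consists of the
$\gL$-valued functions of $q$ which are rational (respectively, are Laurent
polynomials) modulo each power of $\gL_{+}$. For $\tau\in\gL_{+}$, put
\[ E_{\tau}:=e^{\sum_{k>0}\Psi^k(\tau)/k(1-q^k)},\qquad
   L_{\tau}:=E_{\tau}\,\K_{+}. \]
The only fact from quantum K-theory that we use is the main theorem of
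\cite{III}: {\em the range $\L\subset\K$ of the big J-function $\J_{pt}$ is}
\begin{equation}\label{cone}
 \L=\bigcup_{\tau\in\gL_{+}}(1-q)\,L_{\tau}.
\end{equation}

Let $D=D(1-q^{Q\p_Q},q^{\pm1})$ be a finite-difference operator whose
coefficients do not depend on $Q$. Expand it in translations:
\[ \la D=\sum_{b\in\ZZ}c_b(q)\,q^{bQ\p_Q}. \]
The $c_b\in\K_{+}$ are independent of $Q$ and vanish modulo $\gL_{+}$, and the
sum is finite (it suffices that it be finite modulo each power of $\gL_{+}$).
Since $\Psi^k$ fixes $q^{Q\p_Q}$, the operator associated with $D$ in
\cite{IV} is
\begin{align*}
 A_D&:=e^{\sum_{k>0}\la^k\Psi^k\left(D(1-q^{kQ\p_Q},q^{\pm1})\right)/k(1-q^k)}\\
 &\phantom{:}=\exp\Big(\sum_{k>0}\sum_b
   \frac{\Psi^k(c_b)}{k(1-q^k)}\,q^{kbQ\p_Q}\Big).
\end{align*}
To see that $A_D$ preserves $\L$, we need one elementary cancellation. It was
noticed by A.~Mellit (see the remark ending the introduction of \cite{Me}).

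\medskip

{\tt Proposition.} {\em Let the vertices of a connected graph carry positive
integers $k_1,\dots,k_n$ with $\gcd(k_1,\dots,k_n)=1$, and let each edge
$e=ij$ carry an integer $N_e$ divisible by $k_i$ and by $k_j$. Then
\[ R:=\frac{\prod_e(q^{N_e}-1)}{\prod_i(1-q^{k_i})}\ \equiv\ \frac{\rho}{1-q}
   \mod \QQ[q,q^{-1}], \]
where $\rho=\prod_e(-N_e)/\prod_i k_i$ if the graph is a tree, and $\rho=0$
otherwise.}

\medskip

{\tt Proof.} Choose a spanning tree and a vertex $r$. Match each vertex
$i\neq r$ with the first edge $e$ of the path in the tree from $i$ to $r$.
Different vertices get different edges, and $1-q^{k_i}$ divides $q^{N_e}-1$.
So $(1-q^{k_r})R$ is a Laurent polynomial. This is true for every $r$, and the
greatest common divisor of the $1-q^{k_r}$ is $1-q$. Hence $(1-q)R$ is a
Laurent polynomial. Its value at $q=1$ is $\rho$, because a connected graph
has $n-1$ edges if it is a tree, and more if it is not. \qed

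\medskip

{\tt Theorem} (Givental \cite{IV}). {\em The operator $A_D$ preserves $\L$.}

\medskip

{\tt Remarks.} (1) We prove more: $A_DL_{\tau}\subset L_{\tau'}$, where
$\tau'\in\gL_{+}$ is given by the sum over trees (\ref{trees}) below.

(2) The case of several variables $Q=(Q_1,\dots,Q_K)$ is included. One reads
$b$ and $d$ as multi-indices, and $bd$ as their dot product.

(3) In the strict sense, the values of $\J_{pt}$ are those points of the cone
(\ref{cone}) which are congruent to $1-q$ modulo $\gL_{+}$ (see \cite{III}, or
Theorem~2 in \cite{X}). As $A_D\equiv 1$ modulo $\gL_{+}$, the theorem holds
in this sense too.

\medskip

{\tt Proof.} We first compute $A_DE_{\tau}$. Write $\tau=\sum_d\tau_dQ^d$. Let
the index $\a$ run over the terms of $\la D$ and of $\tau$. Put $x_{\a}=c_b$
for the $b$-th term of $\la D$, and $x_{\a}=\tau_dQ^d$ for the $d$-th term of
$\tau$. Put $\lan\a,\a'\ran=bd$ if one of the two indices is the $b$-th term
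of $\la D$ and the other is the $d$-th term of $\tau$, and $\lan\a,\a'\ran=0$
otherwise. Modulo any power of $\gL_{+}$, only finitely many $\Psi^k(x_{\a})$
are non-zero, and they are nilpotent, so all the sums below are finite.

The translation $q^{kbQ\p_Q}$ multiplies $Q^{k'd}$ by $q^{kk'bd}$. Therefore,
expanding the exponentials $A_D$ and $E_{\tau}$, we get
\[ A_DE_{\tau}=\sum_{n\geq0}\frac{1}{n!}\sum_{(k_1,\a_1),\dots,(k_n,\a_n)}\
   \prod_{i}\frac{\Psi^{k_i}(x_{\a_i})}{k_i(1-q^{k_i})}\
   \prod_{i<j}q^{k_ik_j\lan\a_i,\a_j\ran}. \]
(A product of $r$ terms from the exponent of $A_D$ and $n-r$ terms from the
exponent of $E_{\tau}$ has the coefficient $1/r!(n-r)!=\binom nr/n!$.) In the
last product, write each factor $q^N$ as $1+(q^N-1)$ and multiply out. The
result is $\sum_{\Gamma}w(\Gamma)/n!$, where $\Gamma$ runs over all simple
graphs on the sets $\{1,\dots,n\}$ with vertices decorated by pairs
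$(k_i,\a_i)$, and
\[ w(\Gamma):=\prod_i\frac{\Psi^{k_i}(x_{\a_i})}{k_i(1-q^{k_i})}\
   \prod_{\text{edges } ij}\big(q^{k_ik_j\lan\a_i,\a_j\ran}-1\big). \]
The weight of a graph is the product of the weights of its connected
components. By the exponential formula \cite[Corollary 5.1.6]{St},
\begin{equation}\label{log}
 \log (A_DE_{\tau})=\sum_{\Gamma\ \text{connected}}\frac{w(\Gamma)}{n!}.
\end{equation}

Call a connected graph {\em primitive} if $\gcd(k_1,\dots,k_n)=1$, and let
$m\Gamma$ denote $\Gamma$ with all $k_i$ multiplied by $m$. Every connected
graph is $m\Gamma$ for a unique $m>0$ and a unique primitive $\Gamma$, and
\[ w(m\Gamma)=\frac{1}{m^n}\,\Psi^m\Bigg(
   \prod_i\frac{\Psi^{k_i}(x_{\a_i})}{k_i}\cdot
   \frac{\prod_{\text{edges } ij}\big(q^{mk_ik_j\lan\a_i,\a_j\ran}-1\big)}
        {\prod_i(1-q^{k_i})}\Bigg). \]
By the Proposition, the argument of $\Psi^m$ is congruent modulo $\K_{+}$ to
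$m^{n-1}t(\Gamma)/(1-q)$, where $t(\Gamma)=0$ unless $\Gamma$ is a tree, and
for a tree (which has $n-1$ edges)
\[ t(\Gamma):=\prod_i\frac{\Psi^{k_i}(x_{\a_i}|_{q=1})}{k_i^2}\
   \prod_{\text{edges } ij}\big(-k_ik_j\lan\a_i,\a_j\ran\big)\ \in\ \gL_{+}. \]
Thus $w(m\Gamma)\equiv\Psi^m(t(\Gamma))/m(1-q^m)$ modulo $\K_{+}$. Summing
over $m$ and $\Gamma$ in (\ref{log}), we find that
$\log(A_DE_{\tau})=\log E_{\tau'}+p$, where $p\in\K_{+}$ vanishes modulo
$\gL_{+}$, and
\begin{equation}\label{trees}
 \tau':=\sum_{\Gamma\ \text{primitive tree}}\frac{t(\Gamma)}{n!}.
\end{equation}
Hence $A_DE_{\tau}=E_{\tau'}\,e^p\in L_{\tau'}$.

Moving $Q^d$ to the left through $A_D$ replaces each $c_b(q)$ with
$q^{bd}c_b(q)$. This does not change $\tau'$, which depends only on the values
$c_b(1)$. So $A_D(Q^dE_{\tau})\in L_{\tau'}$ for all $d$. Since $A_D$ is
continuous, and linear over the $Q$-independent elements of $\K_{+}$, it
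follows that $A_DL_{\tau}\subset L_{\tau'}$. By (\ref{cone}),
$A_D\L\subset\L$, and equality holds because $A_D^{-1}=A_{-D}$. \qed

\medskip

{\tt Remarks.} (1) The proof in \cite{IV} verifies that $A_Df$ satisfies the
adelic characterization of $\L$. It relies on the invariance of the fake cone
under flows of difference operators, on Laurent expansions at every root of
unity $\zeta$ after the substitution $q\mapsto q^{1/m}/\zeta$, and on
commuting singular operator exponentials past regular ones. The later proofs
in \cite{VIII,X} follow the same plan, and apply to arbitrary targets, which
ours does not. For the point, the one computation above replaces all of these
steps, and yields $\tau'$ as well. The adelic characterization stays in the
background only as the source of (\ref{cone}) in \cite{III}.

(2) The combinatorial tools are not new. Formula (\ref{log}) is Mayer's
cluster expansion from statistical mechanics. S.~Mozgovoy and M.~Reineke
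\cite[\S\S 4--5]{MR} applied it to series twisted by $q$ to the power of a
quadratic form, in a setting without Adams operations (all $k_i=1$). The
Proposition, and the grouping of graphs into multiples of primitive ones, are
in Mellit's work \cite{Me}, where a different graph expansion serves to
compute Hall scalar products of plethystic exponentials. What we add is the
observation that these two devices together prove Givental's theorem, with the
formula (\ref{trees}).

(3) The inclusion $A_DE_{\tau}\in L_{\tau'}$ is a close relative of the
theorem of M.~Kontsevich and Y.~Soibelman \cite[Theorem 9]{KS} that twisting
by a quadratic form preserves {\em admissible series}. That theorem, which we
have not used, is proved by means of factorization systems. For Nahm sums,
an elementary proof of admissibility is given in \cite{GSWZ}.

\section*{$\Gamma$-operators and an example}

The applications to $q$-hypergeometric series in \cite{IV} go through the
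following special case, where $A_D$ is a ratio of $q$-Gamma-functions.

\medskip

{\tt Corollary} (\cite{IV}). {\em For any integer $l>0$, the cone $\L$ is
preserved by each of the three operators which multiply $Q^d$ by}
\[ \prod_{r=1}^{ld}(1-\la q^r)^{-1},\qquad \prod_{r=1}^{ld}(1-\la q^r),\qquad
   \prod_{r=0}^{ld-1}(1-\la q^{-r}). \]

{\tt Proof.} Take for $D$ the operators $q(1-q^{lQ\p_Q})$, $-q(1-q^{lQ\p_Q})$,
and $q(1-q^{-lQ\p_Q})$. On $Q^d$, the quotient $D/(1-q)$ acts by
$\sum_{r=1}^{ld}q^r$, $-\sum_{r=1}^{ld}q^r$, and $-\sum_{r=0}^{ld-1}q^{-r}$
respectively. Now use $e^{\sum_{k>0}x^k/k}=(1-x)^{-1}$. \qed

\medskip

{\tt Example.} Let $\tau=Q$ and $D=q^{lQ\p_Q}$. There are two kinds of
vertices, with $x_{\a}=\la$ and $x_{\a}=Q$, and (\ref{trees}) begins with
\[ \tau'=\la+Q-l\,\la Q+\binom l2\,(\la^2Q+\la Q^2)+\cdots. \]
Here the coefficient of $\la^2Q$ is the sum of $-l/2$, coming from a single
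edge with $(k_1,k_2)=(2,1)$ or $(1,2)$, and $l^2/2$, coming from a path with
three vertices and all $k_i=1$. For $l=1$ this agrees with the $q$-binomial
theorem, which gives
\[ A_DE_Q=E_{\la}\sum_{d\geq0}Q^d\,\prod_{r=1}^d\frac{1-\la q^{r-1}}{1-q^r}
   =E_{\la+Q-\la Q}. \]

\end{document}
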